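\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp Asymptotics and Large Deviations for\\ Permutations Avoiding Monotone Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be a uniformly random $N$-element permutation avoiding $12\cdots k$, where $k\geq4$. Madras and Pehlivan found the exponential rate of decay of the probability that $\sigma_I=J$ when $(I,J)$ is far from the decreasing diagonal. We give an exact formula for this probability and determine it up to a factor $1+o(1)$, with explicit constants, at every position $(I,J)$. One expression covers the central, moderate deviation and large deviation regimes, up to the edges of the square. We also show that their formula for the rate holds for every pattern beginning with $12$, with no further hypothesis. Finally, we prove a large deviation principle for the permuton of $\sigma$, previously known for $k=3$.
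\end{abstract}

\section{Introduction and Statement of Results}

This paper is about the location of the points of a random permutation that has no long increasing subsequence. We first recall the setting and the earlier work.

A permutation $\sigma=\sigma_1\ldots\sigma_N$ of $\{1,\ldots,N\}$ is identified with its set of points $(i,\sigma_i)$. It \emph{avoids} a pattern $\tau$ if none of its subsequences is ordered as $\tau$ is. Let $\cS_N(\tau)$ be the set of such permutations, let $P_N^\tau$ be the uniform distribution on it, and put
\[
 \cF_N(I,J;\tau)\;=\;\{\sigma\in\cS_N(\tau):\sigma_I=J\}.
\]
The limit $L(\tau)=\lim|\cS_N(\tau)|^{1/N}$ exists and is finite \cite{arratia,MT}. Our main patterns are
\[
 \mu_k=12\ldots k\qquad\hbox{and}\qquad \lambda_{k,\ell}=12\ldots\ell\,k(k-1)\ldots(\ell+1)\quad(1\leq\ell\leq k-2).
\]
They are avoided by equally many permutations \cite{BWX}. Throughout, we write
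\[
 d=k-1,\qquad n=k-2,\qquad R_m=\sqrt m\,(2\pi)^{-(m-1)/2}\prod_{j=1}^{m-1}j!\,.
\]
In this notation, Regev's theorem \cite{regev} reads
\begin{equation}\label{regev}
 |\cS_N(\mu_k)|\;\sim\;R_d\,d^{2N}\,(2N/d)^{-(d^2-1)/2}.
\end{equation}

For patterns of length 3, the numbers $|\cF_N(I,J;\tau)|$ have explicit expressions in terms of ballot numbers, and their asymptotics were obtained by Atapour and Madras \cite{AM} and by Miner and Pak \cite{MinerPak}. For longer patterns, Madras and Pehlivan found the exponential rate. For $c\geq1$, define
\begin{equation}\label{Gdef}
 E_c(a,b)=\inf_{r>0}\,(\sqrt c+r)^a(\sqrt c+1/r)^b,\qquad G(u,v;c)=E_c(v,u)\,E_c(1-u,1-v).
\end{equation}
Then $G(u,v;c)\leq(1+\sqrt c)^2$, with equality exactly when $u=v$.

\begin{thm}\label{thm.MP}\cite{MP}
Let $k\geq4$, and let $I$ and $J$ depend on $N$ in such a way that
\begin{equation}\label{IJ}
 I/N\to\gamma,\qquad J/N\to\delta,\qquad\hbox{where $\gamma,\delta>0$ and $\gamma+\delta<1$.}
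\end{equation}
Then $|\cF_N(I,J;\tau)|^{1/N}\to G(\gamma,1-\delta;n^2)$ for $\tau=\mu_k$ and for $\tau=\lambda_{k,\ell}$.
\end{thm}

Since then, Madras and Y\i ld\i r\i m \cite{MY} have studied, for general patterns, the region in which points are exponentially rare. Hoffman, Rizzolo and Slivken \cite{HRS} showed that the fluctuations of a $\mu_k$-avoiding permutation about the diagonal converge to a traceless Dyson Brownian bridge, and Hohmeier and Slivken \cite{HS} used this to find the permuton limit for some related patterns. Budzinski, Dubach, F\'eray, Kammoun and Ma\"{\i}da \cite{BDFKM} proved large deviation principles for the whole permutation when the pattern has length 3, and the survey \cite{BFW} asks for such principles in further models. To our knowledge, Theorem \ref{thm.MP} has remained the best estimate of the one-point probabilities for $k\geq4$. It determines them up to a factor $e^{o(N)}$.

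We shall reduce this factor to $1+o(1)$ and remove the restriction (\ref{IJ}). The starting point is an exact formula. Let $\cW=\{\nu\in\Z^d:\nu_1\geq\cdots\geq\nu_d\}$, and let $\cW_0$ be the set of $\nu\in\cW$ with at least one coordinate equal to zero. Let $m_{p,q}(\nu)$ be the number of walks in $\cW$ from $0$ to $\nu$ that first add $p$ standard unit vectors and then subtract $q$ of them, one at a time. Given $(I,J)$, put
\begin{equation}\label{pq}
 (p_1,q_1)=(N-J,\,I-1),\qquad(p_2,q_2)=(N-I,\,J-1),\qquad h=N+1-I-J .
\end{equation}
Thus $h=p_1-q_1=p_2-q_2$ is the distance of $(I,J)$ below the decreasing diagonal.

\begin{thm}\label{thm.exact}
For all $k\geq3$ and $1\leq I,J\leq N$,
\[
 |\cF_N(I,J;\mu_k)|\;=\;\sum_{\nu\in\cW_0}m_{p_1,q_1}(\nu)\,m_{p_2,q_2}(\nu).
\]
\end{thm}

The asymptotic formula needs a few more quantities. For $p\geq q\geq0$ with $p>0$, let $r\in[0,1]$ be the solution of $pr/(n+r)=q/(nr+1)$, and put
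\begin{equation}\label{rst}
 s=\frac{p(1+r^2)}{n+r},\qquad t=\frac{p(1+r)}{n+r},\qquad V=\frac{pnr}{(n+r)^2}+\frac{qnr}{(nr+1)^2}.
\end{equation}
For integers $p$ and $q$, also put $B=\sum_j\binom pj\binom qj n^{p+q-2j}$. A subscript $i\in\{1,2\}$ on any of these means evaluation at $(p_i,q_i)$. Let $\cH_m=\{y\in\R^m:\sum y_j=0\}$, with its Euclidean measure, and let $\Delta(y)=\prod_{i<j}(y_i-y_j)$. Define
\[
 Q_n(\xi)\;=\;\frac{\int_{\cH_n}\prod_{j}(\xi+y_j)^2\,\Delta(y)^2e^{-|y|^2/2}\,dy}{\int_{\cH_n}\Delta(y)^2e^{-|y|^2/2}\,dy}.
\]
This is the mean square of the characteristic polynomial of a traceless $n\times n$ GUE matrix. For $n\geq2$ it is an even, monic, strictly positive polynomial of degree $2n$. For example, $Q_2(\xi)=\xi^4-3\xi^2+15/4$. Here is our main result.

\begin{thm}\label{thm.main}
Fix $k\geq4$. Let $I$ and $J$ depend on $N$ in any way such that $h\geq0$ and $\min(N-I,N-J)\to\infty$. Put $\bar s=s_1s_2/(s_1+s_2)$. Then
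\begin{equation}\label{main}
 |\cF_N(I,J;\mu_k)|\;\sim\;\frac{R_n\,B_1B_2}{(s_1+s_2)^{(n^2-1)/2}}\left(\frac{\bar s}{t_1t_2}\right)^{n}Q_n\!\left(\frac{h}{n\sqrt{\bar s}}\right).
\end{equation}
\end{thm}

The case $h<0$ follows by rotating the square through $180^\circ$. Hence the only positions left out are those at bounded distance from the corners $(1,N)$ and $(N,1)$. These two corners are exchanged by inversion, and part (c) below deals with them. Write $\rho=(d-1,\ldots,1,0)$.

\begin{cor}\label{cor}
Fix $k\geq4$.

\noindent(a) Assume (\ref{IJ}). For $\tau=\mu_k$, and for $\tau=\lambda_{k,\ell}$ with $\ell\geq2$,
\begin{equation}\label{sharpLD}
 |\cF_N(I,J;\tau)|\;\sim\;C_k(\gamma,\delta)\,N^{-(n^2+1)/2}\;G\!\left(\frac{I-1}{N-1},\frac{N-J}{N-1};n^2\right)^{N-1},
\end{equation}
where
\[
 C_k(\gamma,\delta)=\frac{R_n\,(1-r_1)^n(1-r_2)^n}{2\pi\sqrt{V_1V_2}\,(s_1+s_2)^{(n^2-1)/2}}
\]
is evaluated at $(p_1,q_1)=(1-\delta,\gamma)$ and $(p_2,q_2)=(1-\gamma,\delta)$. For $\tau=\lambda_{k,1}$, the ratio of the two sides of (\ref{sharpLD}) is bounded away from $0$ and $\infty$.

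\noindent(b) Assume that $D:=I(N-I)/N\to\infty$ and $h=O(\sqrt D)$. With $\xi=(h/n)\sqrt{d/(2D)}$,
\[
 P_N^{\mu_k}(\sigma_I=J)\;\sim\;\frac{Q_n(\xi)\,e^{-n\xi^2/(2d)}}{d!\,\sqrt{4\pi nD}}.
\]

\noindent(c) For fixed $I\geq1$ and $p\geq0$,
\[
 \lim_{N\to\infty}P_N^{\mu_k}(\sigma_I=N-p)\;=\;d^{-p-I-1}\sum_{\nu\in\cW_0}m_{p,I-1}(\nu)\,\frac{\Delta(\nu+\rho)}{\Delta(\rho)}.
\]
\end{cor}

\begin{rem}
By (\ref{regev}) and part (a), the polynomial correction to the exponential decay of $P_N^{\mu_k}(\sigma_I=J)$ is $N^{k-5/2}$. Part (b) is a local limit theorem on the scale studied in \cite{HRS}. Summing it over the positions with $h=0$ shows that a random permutation avoiding $k\ldots21$ has $(1+o(1))\,Q_n(0)\sqrt{\pi N/n}/(2\,d!)$ fixed points on average. For $4321$ this is asymptotic to $5\sqrt{2\pi N}/32$.
\end{rem}

Madras and Pehlivan deduce Theorem \ref{thm.MP} from a conditional theorem about the pattern $1\oplus\hat\tau$, which is formed by putting a new smallest entry in front of $\hat\tau$. They ask whether its hypothesis holds for every $\hat\tau$ that begins with $1$, and report simulations suggesting that it fails for $\hat\tau=1324$. A short argument shows that it always holds, which gives the following.

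\begin{thm}\label{thm.12}
Let $\tau=1\oplus\hat\tau$ be any pattern of length at least 4 that begins with $12$, and assume (\ref{IJ}). Then
\[
 \lim_{N\to\infty}|\cF_N(I,J;\tau)|^{1/N}\;=\;G(\gamma,1-\delta;L(\hat\tau))\;<\;L(\tau).
\]
\end{thm}

Our last theorem concerns deviations of the whole permutation. A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals, and permutons carry the weak topology. The permuton $\Lambda_\sigma$ spreads mass $1/N$ uniformly over each square $[\frac{i-1}N,\frac iN]\times[\frac{\sigma_i-1}N,\frac{\sigma_i}N]$. Let $\cK$ be the set of pairs $(X,Y)$ of functions from $[0,1]$ to $[0,1]^d$, with nondecreasing coordinates, such that $\sum_jX_j(x)=\sum_jY_j(x)=x$ for all $x$ and $X(1)=Y(1)$. Such a pair has a permuton $\Lambda_{X,Y}$ and an entropy, defined by
\begin{align*}
 \Lambda_{X,Y}\bigl([0,x]\times[1-y,1]\bigr)&=\sum_{j=1}^d\min\{X_j(x),Y_j(y)\},\\
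 \Ent(X,Y)&=-\sum_{j=1}^d\int_0^1\bigl(X_j'\log X_j'+Y_j'\log Y_j'\bigr).
\end{align*}
Thus $\Lambda_{X,Y}$ is a sum of $d$ measures, each carried by a decreasing curve.

\begin{thm}\label{thm.LDP}
Fix $k\geq3$. Under $P_N^{\mu_k}$, the permuton $\Lambda_\sigma$ satisfies the large deviation principle with speed $N$ and good rate function
\[
 \mathcal I(\Lambda)\;=\;2\log d-\sup\{\Ent(X,Y):(X,Y)\in\cK,\ \Lambda_{X,Y}=\Lambda\},
\]
where $\sup\emptyset=-\infty$.
\end{thm}

The proof of Theorem \ref{thm.main} has three steps. Section \ref{sec.exact} encodes permutations by walks in $\cW$ and proves Theorem \ref{thm.exact}. Section \ref{sec.local} estimates the individual terms $m_{p,q}(\nu)$, and Section \ref{sec.sum} adds them up. Section \ref{sec.ldp}, which is independent of these, proves Theorem \ref{thm.LDP}. Section \ref{sec.conc} derives Corollary \ref{cor} and Theorem \ref{thm.12}, and says what is left open.

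The elastic string picture of \cite{MP} helps in reading (\ref{main}). One of the $d$ decreasing strings is pulled through $(I,J)$, and its two halves account for $B_1$ and $B_2$. The other $n$ strings stay near the diagonal, and contribute the constant and the exponent in Regev's formula for $\mu_{k-1}$. The last two factors express the repulsion between the pulled string and the others.

\subsection{Some Formalities and Preliminaries}

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They do not depend on $N$ or on the variables of summation and integration.

With $h=p-q$, the following facts are immediate from (\ref{rst}) and the equation for $r$:
\begin{equation}\label{basic}
 h=nt(1-r),\qquad s=\frac p{n+r}+\frac{qr}{nr+1},\qquad s\asymp t\asymp p,\qquad V\asymp pr\asymp q .
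\end{equation}
If $q=0$, then $r=V=0$. The equation for $r$ says that $r$ attains the infimum in (\ref{Gdef}), so
\[
 E\;:=\;E_{n^2}(p,q)\;=\;(n+r)^p(n+1/r)^q ,
\]
read as $n^p$ if $q=0$. The number $y=pr/(n+r)$ satisfies $(p-y)(q-y)=n^2y^2$, and $E=n^{p+q}(1-y/p)^{-p}(1-y/q)^{-q}$. This holds with any real $\sqrt c>1$ in place of $n$. By \cite[Lemma 2.3]{MP}, the function $G$ of (\ref{Gdef}) is therefore the one in \cite{MP}.

For $l\in\Z^d$, let $a_{p,q}(l)$ be the coefficient of $x_1^{l_1}\cdots x_d^{l_d}$ in
\[
 \Delta(x)\,(x_1+\cdots+x_d)^p\,(x_1^{-1}+\cdots+x_d^{-1})^q .
\]
It is antisymmetric in $l$, and vanishes unless $\sum l_j=p-q+\binom d2$. We shall use two standard lemmas.

\begin{lem}\label{lem.refl}
The number of walks in $\cW$ from $0$ to $\nu$ that add $p$ unit vectors and subtract $q$ unit vectors, in any prescribed order of signs, is $m_{p,q}(\nu)=a_{p,q}(\nu+\rho)$.
\end{lem}

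\pf{Proof} The only strictly decreasing exponent in $\Delta(x)$ is $\rho$. We have $a_{p+1,q}(l)=\sum_ja_{p,q}(l-e_j)$ and $a_{p,q+1}(l)=\sum_ja_{p,q}(l+e_j)$. A step out of $\cW$ makes two coordinates of $\nu+\rho$ equal, and there $a_{p,q}$ vanishes. The lemma follows by induction on $p+q$.\epf

\begin{lem}\label{lem.gauss}
For $\omega,z\in\cH_m$, let $\mathcal D(\omega,z)=\frac1{m!}\det(e^{-\ii\omega_jz_{j'}})_{j,j'\leq m}$.

\noindent(i) $|\mathcal D(\omega,z)|\leq C|\Delta(\omega)\Delta(z)|$.

\noindent(ii) If $|g_N(\omega)|\leq Ce^{-\kappa|\omega|^2}$ and $g_N(\omega)\to\Delta(\ii\omega)e^{-|\omega|^2/2}$ pointwise, then uniformly in $z$,
\[
 \int_{\cH_m}\mathcal D(\omega,z)g_N(\omega)\,d\omega\;=\;(2\pi)^{(m-1)/2}\,\Delta(z)\bigl(e^{-|z|^2/2}+o(1)\bigr).
\]

\noindent(iii) $\int_{\cH_m}\Delta(y)^2e^{-|y|^2/2}dy=(2\pi)^{(m-1)/2}\prod_{j=1}^mj!$.
\end{lem}

\pf{Proof} By Harish-Chandra's formula \cite{HC}, $\mathcal D(\omega,z)/(\Delta(\omega)\Delta(z))$ is a constant times an average, over the unitary group, of numbers of modulus one. This gives (i). By (i) and dominated convergence, it is enough to prove (ii) when $g_N$ equals its limit. By antisymmetry we may then replace $\mathcal D$ by $e^{-\ii\omega\cdot z}$, and the integral becomes $(2\pi)^{(m-1)/2}\Delta(-\nabla)e^{-|z|^2/2}$. Now $e^{|z|^2/2}\Delta(-\nabla)e^{-|z|^2/2}$ is an antisymmetric polynomial with leading part $\Delta(z)$, so it equals $\Delta(z)$. Part (iii) is Mehta's integral \cite{mehta} with the direction $(1,\ldots,1)$ integrated out.\epf

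\section{The Exact Formula}\label{sec.exact}

Regard $(i,\sigma_i)$ as the unit cell with that northeast corner. A \emph{cut} is a lattice path from $(0,N)$ to $(N,0)$ made of east and south steps. The \emph{shape} of a set of points, no two in a row or column, is the conjugate of its Robinson--Schensted shape. So the number of parts of the shape is the length of a longest increasing subsequence. Rotation through $180^\circ$ does not change the shape.

For a lattice point $w=(x,y)$, let $\alpha(w)$ be the shape of the points with $i>x$ and $\sigma_i>y$. Let $\beta(w)$ be the shape of the points with $i\leq x$ and $\sigma_i\leq y$. If $\sigma$ avoids $\mu_k$, these two partitions have at most $d$ parts in total, and we may define
\[
 \nu(w)\;=\;(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)\;\in\;\cW .
\]

\begin{prop}\label{prop.bij}
Fix a cut. Reading $\nu(w)$ along it gives a bijection from $\cS_N(\mu_k)$ to the set of walks in $\cW$ from $0$ to $0$ that add a unit vector at each south step of the cut and subtract a unit vector at each east step.
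\end{prop}

These walks are Stembridge's rational tableaux \cite{stem}. The idea of treating their positive and negative parts by separate growth diagrams is due to Pfannerer, Rubey and Westbury \cite{PRW}, who use it for alternating signs. We need an arbitrary cut, so we give the proof. It rests on Fomin's growth diagrams, in the following form.

\begin{lem}\label{lem.growth}\cite[Theorems 1 and 2]{kratt}
Fix a cut, and consider the sets of cells below it with at most one cell in each row and each column. Reading $\beta(w)$ along the cut is a bijection from these sets to the sequences of partitions from $\emptyset$ to $\emptyset$ in which each east step adds at most one box and each south step removes at most one box. The partition changes exactly when the column or row being crossed is occupied.
\end{lem}

\pf{Proof of Proposition \ref{prop.bij}} Apply Lemma \ref{lem.growth} below the cut and, after a rotation, above it. A set of cells is a permutation when each row and column is occupied on exactly one side of the cut. So permutations correspond bijectively to pairs of sequences $(\alpha,\beta)$, starting and ending at $(\emptyset,\emptyset)$, that obey two rules. At an east step, either $\alpha$ loses a box or $\beta$ gains one. At a south step, either $\alpha$ gains a box or $\beta$ loses one. The pairs that never have more than $d$ parts in total are exactly the positive and negative parts of the walks in the statement.

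It remains to see that a permutation with such a pair avoids $\mu_k$. In an increasing subsequence, the points below the cut come first. Join the northeast corner of the last of them to the southwest corner of the next point by a path of north and east steps, using $(0,0)$ or $(N,N)$ if either point is missing. This path meets the cut at a lattice point $w$. The subsequence lies in the two quadrants defining $\beta(w)$ and $\alpha(w)$, so its length is at most $d$.\epf

\pf{Proof of Theorem \ref{thm.exact}} Choose a cut through $w_0=(I-1,J)$, $w_1=(I-1,J-1)$ and $w_2=(I,J-1)$. We claim that $\sigma_I=J$ if and only if
\begin{equation}\label{event}
 \nu(w_0)=\nu(w_2)\quad\hbox{and}\quad\hbox{$\alpha(w_1)$ has more parts than $\alpha(w_0)$.}
\end{equation}
If $\sigma_I=J$, then the quadrants at $w_0$ and $w_2$ contain the same points. The northeast quadrant of $w_1$ contains one more point, which is southwest of all the others. So (\ref{event}) holds. Conversely, (\ref{event}) implies that a longest increasing subsequence northeast of $w_1$ uses both row $J$ and column $I$. Only its first point can lie in either, so $\sigma_I=J$.

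Given $\nu=\nu(w_0)$, condition (\ref{event}) can be met exactly when $\nu\in\cW_0$. It is then met in just one way, with $\nu(w_1)=\nu+e_j$, where $j$ is the first index such that $\nu_j=0$. By Lemma \ref{lem.refl}, there are $m_{p_1,q_1}(\nu)$ choices for the walk up to $w_0$. Reading backwards, there are $m_{p_2,q_2}(\nu)$ choices for the walk after $w_2$.\epf

Note that $(I,J)$ is a left-to-right minimum exactly when $\beta(w_0)=\emptyset$, that is, when $\nu_d=0$.

\section{The Local Estimates}\label{sec.local}

The number $m_{p,q}(\nu)$ is a multiplicity in a tensor product of representations of $GL_d$. Central limit and saddle point estimates for such multiplicities appear in \cite{biane,TZ,PR}, and we use the same Fourier method. Our estimates have to hold up to the walls of $\cW$, and for all ratios $q/p$.

In this section $n\geq2$, $p\to\infty$, $0\leq q\leq p$ and $h=p-q$. We consider vectors $l=(l',b)\in\Z^n\times\Z$ with coordinate sum $h+\binom d2$, and write $z$ for the orthogonal projection of $l'$ onto $\cH_n$. If $q=0$, we consider only $b=0$, and read $r^{-b}$ as $1$. Put
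\[
 K\;=\;\sqrt n\,(2\pi)^{-(n-1)/2}\,B\,s^{-(n^2-1)/2}\,t^{-n}.
\]

\begin{prop}\label{prop.local}
The following hold uniformly in $l$.

\noindent(i) $|a_{p,q}(l)|\leq CKr^{-b}\,s^{n(n-1)/4}\,(h+\sqrt s)^n\,e^{-|z|/\sqrt s}$.

\noindent(ii) If $h/\sqrt p\to\infty$, then $|a_{p,q}(l)|\leq CKr^{-b}h^n|\Delta(z)|$, and for $b=0$,
\[
 a_{p,q}(l)\;=\;K\,(h/n)^n\,\Delta(z)\bigl(e^{-|z|^2/(2s)}+o(1)\bigr).
\]

\noindent(iii) If $h=O(\sqrt p)$, then for $0\leq b\leq n$,
\[
 a_{p,q}(l)\;=\;K\,\Delta(l)\bigl(e^{-|z|^2/(2s)}+o(1)\bigr).
\]
\end{prop}

We first set up an integral representation and bound its integrand. Fix $\eta\in\cH_n$ with $|\eta|\leq s^{-1/2}$, and apply Cauchy's formula on the torus $|x_j|=e^{\eta_j}$ ($j\leq n$), $|x_d|=r$. The integrand does not change when all the $x_j$ are multiplied by one phase. So we may take $x_j=e^{\zeta_j}$ and $x_d=re^{\ii\psi}$, where $\zeta=\eta+\ii\omega$, $|\psi|\leq\pi$, and $\omega$ ranges over
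\[
 \Omega_n=\{\omega\in\cH_n:|\omega_j-\omega_n|\leq\pi\hbox{ for all }j\}.
\]
This set has volume $(2\pi)^{n-1}/\sqrt n$. We obtain
\begin{equation}\label{cauchy}
 a_{p,q}(l)=\frac{\sqrt n\,E\,r^{-b}}{(2\pi)^n}\int_{\Omega_n}\int_{-\pi}^{\pi}e^{-\zeta\cdot z-\ii b\psi}\,\Delta(e^\zeta)\,\Pi(\zeta,\psi)\,\Phi(\zeta,\psi)\,d\psi\,d\omega,
\end{equation}
where $\Pi(\zeta,\psi)=\prod_{j\leq n}(e^{\zeta_j}-re^{\ii\psi})$ and
\[
 \Phi(\zeta,\psi)=\left(\frac{\sum_je^{\zeta_j}+re^{\ii\psi}}{n+r}\right)^{p}\left(\frac{r\sum_je^{-\zeta_j}+e^{-\ii\psi}}{nr+1}\right)^{q}.
\]
For $q=0$, the formula follows by setting $x_d=0$. We use the scaled variables $\omega'=\omega\sqrt s$ and $\psi'=\psi\sqrt{q+1}$.

\begin{lem}\label{lem.integrand}
On the domain of integration,
\begin{gather}
 |\Phi(\zeta,\psi)|\leq Ce^{-\kappa(|\omega'|^2+\psi'^2)},\qquad |\Delta(e^\zeta)|\leq C\bigl((1+|\omega'|)/\sqrt s\,\bigr)^{n(n-1)/2},\label{b1}\\
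 |e^{\zeta_j}-re^{\ii\psi}-(1-r)|\leq C(1+|\omega'|+|\psi'|)/\sqrt s .\label{b2}
\end{gather}
For $\eta=0$ and fixed $(\omega',\psi')$, we have $\Phi(\ii\omega,\psi)=\Phi(0,\psi)\,(e^{-|\omega'|^2/2}+o(1))$. Finally,
\begin{equation}\label{BE}
 \frac BE=\frac1{2\pi}\int_{-\pi}^\pi\Phi(0,\psi)\,d\psi\;\asymp\;\frac1{\sqrt{q+1}},\qquad\hbox{and}\qquad B\sim\frac E{\sqrt{2\pi V}}\ \hbox{ if }q\to\infty.
\end{equation}
\end{lem}

\pf{Proof of Lemma \ref{lem.integrand}} Since $\sum_je^{\pm\eta_j}=n+O(1/s)$, we have $\Phi(\eta,0)\leq C$. Expanding the square shows that $|\sum_je^{\zeta_j}+re^{\ii\psi}|^2$ is smaller than its value at $\omega=0$, $\psi=0$ by at least a constant times
\[
 \sum_{j<n}\bigl(1-\cos(\omega_j-\omega_n)\bigr)+r\bigl(1-\cos(\psi-\omega_n)\bigr).
\]
The sum over $j$ is at least $\kappa|\omega|^2$. Also $1-\cos\psi\leq2(1-\cos(\psi-\omega_n))+\omega_n^2$, so the whole expression is at least $\kappa(|\omega|^2+r\psi^2)$. The second factor of $\Phi$ has its largest modulus at $\omega=0$, $\psi=0$. The first bound in (\ref{b1}) now follows from $p\asymp s$ and $pr\asymp q$ (if $q=0$, then $\psi'$ is bounded). The second bound is clear. So is (\ref{b2}), because $r|\psi|\leq\sqrt r\,|\psi|\leq C|\psi'|/\sqrt s$.

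For fixed $(\omega',\psi')$ we have $re^{\ii\psi}=r+o(1)$ and $\sum_je^{\pm\ii\omega_j}=n-(|\omega'|^2+o(1))/(2s)$. Hence $\Phi(\ii\omega,\psi)$ equals $\Phi(0,\psi)$ times
\[
 \left(1-\frac{|\omega'|^2+o(1)}{2s(n+re^{\ii\psi})}\right)^{p}\left(1-\frac{re^{\ii\psi}(|\omega'|^2+o(1))}{2s(nre^{\ii\psi}+1)}\right)^{q}.
\]
This tends to $e^{-|\omega'|^2/2}$ by the formula for $s$ in (\ref{basic}).

The identity in (\ref{BE}) holds because $B$ is the constant term of $(n+u)^p(n+1/u)^q$. The function $\Phi(0,\cdot)$ is the characteristic function of the difference of independent binomial variables with parameters $(p,r/(n+r))$ and $(q,1/(nr+1))$. This difference has mean $0$ and variance $V$. If $q\to\infty$, the central limit theorem and (\ref{b1}) give $B/E\sim(2\pi V)^{-1/2}$. If $q$ is fixed, then $r\to0$ and the Poisson limit theorem gives $B/E\to e^{-q}q^q/q!>0$. Every sequence has a subsequence of one of these two kinds.\epf

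\pf{Proof of Proposition \ref{prop.local}} (i) Take $\eta=z/(|z|\sqrt s)$, or $\eta=0$ if $z=0$, and estimate (\ref{cauchy}) by Lemma \ref{lem.integrand}. Since $1-r+s^{-1/2}\leq C(h+\sqrt s)/t$, we get
\[
 |a_{p,q}(l)|\leq C\,B\,r^{-b}\,e^{-|z|/\sqrt s}\,s^{-(n-1)/2-n(n-1)/4}\,\bigl((h+\sqrt s)/t\bigr)^n,
\]
which is the stated bound.

(ii) Take $\eta=0$. Since $a_{p,q}$ is antisymmetric in $l'$, we may average over permutations of $l'$ and replace $e^{-\ii\omega\cdot z}$ in (\ref{cauchy}) by $\mathcal D(\omega,z)=\mathcal D(\omega',z/\sqrt s)$. Thus
\[
 a_{p,q}(l)=\frac{\sqrt n\,B\,r^{-b}(1-r)^n}{(2\pi)^{n-1}\,s^{(n-1)/2+n(n-1)/4}}\int_{\cH_n}\mathcal D(\omega',z/\sqrt s)\,g(\omega')\,d\omega',
\]
where $g$ vanishes unless $\omega\in\Omega_n$, and there
\[
 g(\omega')=s^{n(n-1)/4}\Delta(e^{\ii\omega})\cdot\frac E{2\pi B}\int_{-\pi}^\pi e^{-\ii b\psi}\,\frac{\Pi(\ii\omega,\psi)}{(1-r)^n}\,\Phi(\ii\omega,\psi)\,d\psi .
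\]
Now $(1-r)\sqrt s\asymp h/\sqrt p\to\infty$. So by (\ref{b2}), $\Pi/(1-r)^n$ is bounded by a fixed polynomial in $|\omega'|$ and $|\psi'|$, and tends to $1$ pointwise. Lemma \ref{lem.integrand} therefore gives $|g(\omega')|\leq Ce^{-\kappa|\omega'|^2}$ for every $b$. For $b=0$, dominated convergence in $\psi'$ and (\ref{BE}) give $g(\omega')\to\Delta(\ii\omega')e^{-|\omega'|^2/2}$. Both assertions follow from Lemma \ref{lem.gauss}, because $\Delta(z/\sqrt s)=s^{-n(n-1)/4}\Delta(z)$ and $1-r=h/(nt)$.

(iii) Here we treat all $d$ variables alike. Let $\hat l$ be the projection of $l$ onto $\cH_d$, and let $s_0=(p+q)/d$. Cauchy's formula on the unit torus and antisymmetry in $l$ give
\[
 a_{p,q}(l)=\frac{\sqrt d\,d^{p+q}}{(2\pi)^{n}}\int_{\Omega_d}\mathcal D(\omega,\hat l\,)\,\Delta(e^{\ii\omega})\,\chi(\omega)^p\,\chi(-\omega)^q\,d\omega,\qquad\chi(\omega)=\frac1d\sum_{j=1}^de^{\ii\omega_j}.
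\]
On $\Omega_d$ we have $|\chi(\omega)|\leq e^{-\kappa|\omega|^2}$ as above, and $\chi(\omega)=1-|\omega|^2/(2d)+O(|\omega|^3)$. Scale $\omega$ by $\sqrt{s_0}$ and apply Lemma \ref{lem.gauss}(ii) with $m=d$. This shows that, whenever $p+q\to\infty$, uniformly in $l$,
\begin{equation}\label{central}
 a_{p,q}(l)=\frac{\sqrt d\,d^{p+q}}{(2\pi)^{n/2}\,s_0^{(d^2-1)/2}}\,\Delta(l)\bigl(e^{-|\hat l|^2/(2s_0)}+o(1)\bigr).
\end{equation}
We now compare this with $K$. Write $r=e^{-\theta}$. As $h=O(\sqrt p)$, we have $s\sim t\sim s_0$, $V\sim ns_0/d$ and $\theta=h/(ns_0)+o(p^{-1/2})$. The expansion $\log(n+e^{\pm\theta})=\log d\pm\theta/d+n\theta^2/(2d^2)+O(\theta^3)$ and (\ref{BE}) then give
\begin{equation}\label{Bcentral}
 B\;\sim\;\frac{d^{p+q}\,e^{-h^2/(2nds_0)}}{\sqrt{2\pi ns_0/d}}.
\end{equation}
So $K$ is asymptotic to the constant in front of (\ref{central}) times $e^{-h^2/(2nds_0)}$. For $0\leq b\leq n$ we have $|\hat l|^2=|z|^2+h^2/(nd)+O(h+1)$, and (iii) follows.\epf

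\section{The Summation}\label{sec.sum}

\pf{Proof of Theorem \ref{thm.main}} Both sides of (\ref{main}) are symmetric in $I$ and $J$, so assume $p_1\leq p_2$. Then $q_1\leq q_2$ and $\bar s\asymp s_1\asymp p_1\to\infty$. Put $\xi=h/(n\sqrt{\bar s})$. By passing to subsequences, we may assume that $\xi$, $h/\sqrt{p_1}$ and $h/\sqrt{p_2}$ all converge in $[0,\infty]$. Each pair $(p_i,q_i)$ then falls under part (ii) or part (iii) of Proposition \ref{prop.local}. If $\xi$ is bounded, both fall under (iii). Write $a_i=a_{p_i,q_i}$.

If $\nu\in\cW_0$ has exactly $b$ negative coordinates, then $0\leq b\leq n$ and coordinate $d-b$ of $\nu+\rho$ equals $b$. Move this coordinate to the last place, which changes $a_1$ and $a_2$ by the same sign. Theorem \ref{thm.exact} becomes
\begin{equation}\label{split}
 |\cF_N(I,J;\mu_k)|=\sum_{b=0}^n\ \sum_{l'\in\mathcal L_b}a_1(l',b)\,a_2(l',b).
\end{equation}
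Here $\mathcal L_b$ is the set of strictly decreasing $l'\in\Z^n$ with sum $h+\binom d2-b$ whose first $n-b$ coordinates exceed $b$ and whose last $b$ coordinates are less than $b-1$. If $q_1=0$, only $b=0$ contributes. Put $y=z/\sqrt{\bar s}$, so that
\begin{equation}\label{ly}
 l'_j=\sqrt{\bar s}\,(\xi+y_j)+O(1).
\end{equation}
For each $b$, the points $y$ lie in a translate of a lattice in $\cH_n$ of covolume $\sqrt n\,\bar s^{-(n-1)/2}$.

Let $T=K_1K_2\,\bar s^{\,n(n+1)/2}$. Bound $a_1$ by part (i) of Proposition \ref{prop.local}, and bound $a_2$ by part (ii) or (iii). In case (iii), use $\Delta(l)=\Delta(z)\prod_j(l_j'-b)$ and (\ref{ly}). After absorbing powers of $|y|$ into the exponential, we obtain
\begin{equation}\label{dom}
 |a_1a_2|\;\leq\;C\,T\,(r_1r_2)^{-b}\,(1+\xi)^{2n}\,e^{-\kappa|y|}.
\end{equation}
Next suppose that $b=0$ or that $\xi$ is bounded. Since $1/s_1+1/s_2=1/\bar s$, parts (ii) and (iii) give, uniformly for bounded $y$,
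\begin{equation}\label{ptwise}
 a_1a_2\;=\;T\Bigl(\Delta(y)^2\prod_{j}(\xi+y_j)^2\,e^{-|y|^2/2}+o\bigl((1+\xi)^{2n}\bigr)\Bigr).
\end{equation}
Indeed, if part (ii) applies to either pair, then $\xi\to\infty$ and $(h/n)^n\sim\bar s^{\,n/2}\prod_j(\xi+y_j)$.

Let $\mathcal C=\{y\in\cH_n:y_1>\cdots>y_n\}$. We claim that
\begin{equation}\label{riemann}
 |\cF_N(I,J;\mu_k)|\;\sim\;\frac{T\,\bar s^{(n-1)/2}}{\sqrt n}\int_{\mathcal C}\Delta(y)^2\prod_j(\xi+y_j)^2\,e^{-|y|^2/2}\,dy .
\end{equation}
The integral is of order $(1+\xi)^{2n}$, because $Q_n$ is positive. There are two cases.

\smallskip\noindent\textit{Case 1: $\xi$ is bounded.} Then $r_1,r_2\to1$. By (\ref{ly}), the sum over $\mathcal L_b$ is a Riemann sum for the part of $\mathcal C$ in which exactly $b$ of the numbers $\xi+y_j$ are negative. These parts partition $\mathcal C$. So (\ref{riemann}) follows from (\ref{dom}), (\ref{ptwise}) and dominated convergence.

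\smallskip\noindent\textit{Case 2: $\xi\to\infty$.} Now $\mathcal L_0$ eventually includes all the lattice points in any bounded part of $\mathcal C$. By the same argument, the term $b=0$ of (\ref{split}) is by itself asymptotic to the right side of (\ref{riemann}). If $b\geq1$, then $l'_n<n$, so $|y|\geq\xi/2$ by (\ref{ly}). By (\ref{dom}), the relative contribution of these terms is at most $C(r_1r_2)^{-n}e^{-\kappa\xi}$. We may assume $q_1\geq1$, and then $1/r_i\leq Cp_i/q_i\leq Cp_1/q_1$. Either $p_1/q_1\leq2$, or else $h\geq p_1/2$ and $p_1/q_1\leq p_1\leq C\xi^2$. So the relative contribution is $O(\xi^{4n}e^{-\kappa\xi})$, which tends to $0$.

\smallskip
This proves (\ref{riemann}). By Lemma \ref{lem.gauss}(iii), the integral there equals $(2\pi)^{(n-1)/2}Q_n(\xi)\prod_{j<n}j!$. Inserting the definitions of $T$, $K_1$ and $K_2$, and using $\bar s/(s_1s_2)=1/(s_1+s_2)$, gives (\ref{main}).\epf

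\section{The Large Deviation Principle}\label{sec.ldp}

We use the classical description of a $\mu_k$-avoiding permutation by two words, which also underlies \cite{HRS}. A permutation generally has many such descriptions, and the issue in the lower bound is to control how many.

Let $f,g\in\{1,\ldots,d\}^N$ be words in which each letter occurs equally often. Label the columns by $f$ from left to right, and the rows by $g$ from top to bottom. For each letter $j$ and each $m$, put a point where the $m$th column labelled $j$ meets the $m$th row labelled $j$. The resulting permutation $\sigma(f,g)$ is a union of $d$ decreasing sets, so it avoids $\mu_k$. Every member of $\cS_N(\mu_k)$ arises in this way.

The \emph{profile} of $(f,g)$ is the pair $(X,Y)\in\cK$ for which $NX_j(i/N)$ and $NY_j(i/N)$ count the letters $j$ among the first $i$ letters of $f$ and $g$, with linear interpolation. The permutons $\Lambda_{\sigma(f,g)}$ and $\Lambda_{X,Y}$ give equal mass to $[0,x]\times[1-y,1]$ whenever $Nx$ and $Ny$ are integers. So they are within $O(1/N)$ of each other in the uniform distance between distribution functions, which metrizes the weak topology on permutons.

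\pf{Proof of Theorem \ref{thm.LDP}} The set $\cK$ is compact in the uniform norm, and $(X,Y)\mapsto\Lambda_{X,Y}$ is continuous. Mogulskii's theorem \cite[Section 5.1]{DZ}, applied to uniformly random words, says that $\Ent$ is upper semicontinuous and that at most $\exp(N\max_A\Ent+o(N))$ pairs of words have their profile in a given closed set $A\subset\cK$. In particular, $\mathcal I$ is a good rate function. Recall that $|\cS_N(\mu_k)|=d^{2N+o(N)}$.

\smallskip\noindent\textit{The upper bound.} Let $U$ be a closed set of permutons, and let $U^\epsilon$ be its closed $\epsilon$-neighbourhood. For large $N$, each $\sigma\in\cS_N(\mu_k)$ with $\Lambda_\sigma\in U$ comes from a pair of words whose profile has its permuton in $U^\epsilon$. So
\[
 \limsup_{N\to\infty}N^{-1}\log P_N^{\mu_k}(\Lambda_\sigma\in U)\;\leq\;-\inf_{U^\epsilon}\mathcal I .
\]
As $\epsilon\downarrow0$, the right side tends to $-\inf_U\mathcal I$, since $\mathcal I$ is good.

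\smallskip\noindent\textit{The lower bound.} Let $U$ be open, and suppose $\Lambda_{X,Y}\in U$. We must find $\exp(N\,\Ent(X,Y)-o(N))$ permutations in $\cS_N(\mu_k)$ with $\Lambda_\sigma\in U$. Replacing $X$ and $Y$ by their linear interpolations at the multiples of $1/M$ does not decrease the entropy, by Jensen's inequality. For large $M\geq2$, it also keeps the permuton in $U$. The pairs in $\cK$ that are linear between these points form a convex polytope, on which $\Ent$ is continuous. Its coordinates are the slopes $x_{j,a}$ and $y_{j,a}$ of $X_j$ and $Y_j$ on the $a$th interval.

None of the polynomials
\[
 x_{j,a},\qquad y_{j,a},\qquad x_{i,a}\,y_{j,a'}-x_{j,a}\,y_{i,a'}\quad(i\neq j)
\]
vanishes identically on this polytope. For the last one, start with all slopes equal to $1/d$, transfer a little from $x_{j,a}$ to $x_{i,a}$, and make the opposite transfer on another interval. Hence, at an arbitrarily small cost in entropy, we may assume that all these polynomials are nonzero at $(X,Y)$.

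Then each $\varphi_j=Y_j^{-1}\circ X_j$ is a piecewise linear increasing bijection of $[0,1]$. In each cell of the $M\times M$ grid, the graphs of the $\varphi_j$ lie on lines with different slopes. So any two graphs meet in finitely many points. Given $\epsilon>0$, there is therefore an $\epsilon'>0$ such that $\varphi_1(x),\ldots,\varphi_d(x)$ are more than $2\epsilon'$ apart for all $x$ outside a finite union of intervals of total length $\epsilon$.

Let $M'$ be a large multiple of $M$, and divide each word into $M'$ blocks of length $N/M'+O(1)$. Prescribe the number of letters $j$ in each block to be within $O(1)$ of $N$ times the corresponding increment of $X_j$ or $Y_j$. Since all slopes are positive, we can arrange that the totals in the two words agree. By Stirling's formula, $\exp(N\,\Ent(X,Y)+o(N))$ pairs $(f,g)$ have these counts. Their profiles are within $1/M'+o(1)$ of $(X,Y)$. So if $M'$ and then $N$ are large enough, each $\sigma=\sigma(f,g)$ satisfies $\Lambda_\sigma\in U$ and
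\[
 \bigl|(N+1-\sigma_i)/N-\varphi_{f_i}(i/N)\bigr|<\epsilon'\qquad\hbox{for all }i.
\]
Thus $\sigma$ determines all but at most $2\epsilon N$ letters of $f$, in known positions. Moreover, $\sigma$ and $f$ determine $g$. Each permutation therefore arises at most $d^{2\epsilon N}$ times, and $\epsilon$ is arbitrary.\epf

\section{Conclusion}\label{sec.conc}

We now assemble the remaining proofs.

\pf{Proof of Corollary \ref{cor} for $\mu_k$} For (a), we have $\xi=h/(n\sqrt{\bar s})\to\infty$. Hence $Q_n(\xi)\sim\xi^{2n}$, and by (\ref{basic}) the last two factors of (\ref{main}) are together asymptotic to $(1-r_1)^n(1-r_2)^n$. By (\ref{BE}), $B_1B_2\sim E_1E_2/(2\pi\sqrt{V_1V_2})$, where $E_i$ denotes $E$ at $(p_i,q_i)$. Since $q_1+p_2=p_1+q_2=N-1$, the product $E_1E_2$ is exactly the power of $G$ in (\ref{sharpLD}). Finally, $r$ is homogeneous of degree $0$ in $(p,q)$, while $s$ and $V$ are homogeneous of degree $1$.

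For (b), we may assume $h\geq0$ by symmetry. Then $t_i\sim s_i$, $s_1+s_2\sim2N/d$ and $\bar s\sim2D/d$. Insert these and (\ref{Bcentral}) into (\ref{main}), and divide by (\ref{regev}).

For (c), the sum in Theorem \ref{thm.exact} has a fixed finite set of nonzero terms. Proposition \ref{prop.bij} gives $|\cS_N(\mu_k)|=a_{N,N}(\rho)$. By (\ref{central}), $m_{p_2,q_2}(\nu)/a_{N,N}(\rho)\to d^{-p-I-1}\Delta(\nu+\rho)/\Delta(\rho)$.\epf

\pf{Proof of Corollary \ref{cor}(a) for $\lambda_{k,\ell}$} The \emph{rank} of a point is the length of a longest increasing subsequence ending there. We use the argument of Backelin, West and Xin \cite{BWX}, as was done in \cite{MP}. Fix the set of points of rank at most $\ell$. The remaining points fill the Ferrers board of cells that lie in unused rows and columns and northeast of a point of rank $\ell$. Avoiding $\mu_k$, or $\lambda_{k,\ell}$, means that no rectangle in this board contains $k-\ell$ increasing, or decreasing, points. Conjugating the partitions in Lemma \ref{lem.growth} exchanges these conditions. So any event determined by the points of rank at most $\ell$ has the same cardinality for both patterns.

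In particular, the number of permutations in which $(I,J)$ is a point of rank $1$ is the term $b=0$ of (\ref{split}), for both patterns. By Case 2 of Section \ref{sec.sum}, it is asymptotic to the right side of (\ref{sharpLD}). It remains to bound the other members of $\cF_N(I,J;\lambda_{k,\ell})$.

Suppose $\ell\geq2$. Each of them has a point of rank $2$ in $[1,I]\times[1,J]$. By Proposition \ref{prop.bij}, applied to a cut through $(I,J)$, the number of avoiders with such a point is
\begin{equation}\label{rank2}
 \sum_{\nu\in\cW:\ \nu_{d-1}<0}m_{N-J,I}(\nu)\,m_{N-I,J}(\nu).
\end{equation}
Give each walk the weight $u^{\nu_{d-1}}r^{\nu_d}$ with $u,r\in(0,1]$, and drop the requirement that it stay in $\cW$. This gives
\[
 \sum_{\nu_{d-1}<0}m_{p,q}(\nu)\;\leq\;(n-1+u+r)^p\,(n-1+1/u+1/r)^q .
\]
With $r=r(p,q)$ and $u=1$, the right side is $E$, and its logarithmic derivative in $u$ is $(p-q)/n$. For both factors in (\ref{rank2}), $p-q\asymp N$. So a fixed $u$ slightly below $1$ shows that (\ref{rank2}) is exponentially smaller than $E_1E_2$, as required.

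Suppose $\ell=1$. Each member of $\cF_N(I,J;\lambda_{k,1})$ has a point of rank $1$ in $[1,I]\times[1,J]$. The number of avoiders with such a point is the sum (\ref{rank2}), taken instead over $\nu_d<0$. Apply Proposition \ref{prop.local}(i) to both factors, with $b=\nu_d$. The values of $r$ stay bounded away from $0$ and $1$, so the sum over $b<0$ is geometric. By (\ref{BE}), increasing $q$ by $1$ changes $K$ by a bounded factor. The total is therefore $O(K_1K_2N^{(n^2-1)/2+2n})$, which is the order of magnitude of (\ref{riemann}).\epf

\pf{Proof of Theorem \ref{thm.12}} Let $\cS_N^{*A}(\hat\tau)$ be the set of $\sigma\in\cS_N(\hat\tau)$ with $\sigma_i>N-i-A$ for all $i$. Madras and Pehlivan \cite[Theorem 1.8; Propositions 2.4 and 3.1]{MP} prove the limit formula when $\hat\tau$ has length at least 3, $\hat\tau_1=1$, and
\begin{equation}\label{hyp}
 \lim_{N\to\infty}|\cS_N^{*\epsilon N}(\hat\tau)|^{1/N}=L(\hat\tau)\qquad\hbox{for every }\epsilon>0.
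\end{equation}
We verify (\ref{hyp}) by Arratia's concatenation \cite{arratia}. Fix $m$. Along the decreasing diagonal, place $\lfloor N/m\rfloor$ arbitrary members of $\cS_m(\hat\tau)$, followed by one shorter decreasing block. The first entry of $\hat\tau$ is its smallest, so an occurrence of $\hat\tau$ would lie in a single block. Hence the result avoids $\hat\tau$, and all its points are within $m$ of the diagonal. Thus $|\cS_N^{*\epsilon N}(\hat\tau)|\geq|\cS_m(\hat\tau)|^{\lfloor N/m\rfloor}$ for large $N$. Letting $N\to\infty$ and then $m\to\infty$ proves (\ref{hyp}).

Letting $\gamma+\delta\uparrow1$ in the limit formula gives $L(\tau)\geq(1+\sqrt{L(\hat\tau)})^2$, an inequality known from B\'ona's work \cite{bona}. The strict inequality in the theorem follows.\epf

\begin{rem}
The same argument proves (\ref{hyp}) for every $\hat\tau$ that is not a skew sum, such as $213$. So (\ref{hyp}) does not force $\hat\tau_1=1$, contrary to \cite[Remark 1.9(b)]{MP}, and that condition cannot be dropped. Indeed, placing two $1324$-avoiding blocks on the decreasing diagonal, with an increasing block between them, gives
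\[
 |\cF_N(I,J;1324)|\;\geq\;|\cS_{I-1}(1324)|\,|\cS_{J-1}(1324)| .
\]
Since $L(1324)>9$ \cite{AERWZ}, the growth rate of the right side exceeds $9\geq G(\gamma,1-\delta;L(213))$ when $\gamma+\delta$ is close to $1$.
\end{rem}

Two questions are not settled here. For $\lambda_{k,1}$, we have found the order of magnitude in (\ref{sharpLD}) but not the constant. For a general pattern that begins with $1$ but not with $12$, and in particular for $1324$, we do not know whether $P_N^\tau(\sigma_I=J)$ decays exponentially whenever (\ref{IJ}) holds.

\begin{thebibliography}{99}\small
\bibitem{AERWZ} M. Albert, M. Elder, A. Rechnitzer, P. Westcott and M. Zabrocki, On the Stanley--Wilf limit of 4231-avoiding permutations and a conjecture of Arratia, \emph{Adv. Appl. Math.} 36 (2006).
\bibitem{arratia} R. Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999), N1.
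\bibitem{AM} M. Atapour and N. Madras, Large deviations and ratio limit theorems for pattern-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014).
\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. Appl. Math.} 38 (2007).
\bibitem{biane} P. Biane, Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module, \emph{C. R. Acad. Sci. Paris S\'er. I} 316 (1993).
\bibitem{bona} M. B\'ona, The limit of a Stanley--Wilf sequence is not always rational, and layered patterns beat monotone patterns, \emph{J. Combin. Theory Ser. A} 110 (2005).
\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler, Permutons, arXiv:2611.12104.
\bibitem{BDFKM} T. Budzinski, V. Dubach, V. F\'eray, M. S. Kammoun and M. Ma\"{\i}da, Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations, arXiv:2604.23751.
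\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, \emph{Amer. J. Math.} 79 (1957).
\bibitem{HRS} C. Hoffman, D. Rizzolo and E. Slivken, Scaling limits of permutations avoiding long decreasing sequences, arXiv:1911.04982.
\bibitem{HS} K. Hohmeier and E. Slivken, Permuton limits for some permutations avoiding a single pattern, arXiv:2502.19541.
\bibitem{kratt} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. Appl. Math.} 37 (2006).
\bibitem{MP} N. Madras and L. Pehlivan, Large deviations for permutations avoiding monotone patterns, arXiv:1606.07906. Our numbering refers to the version of June 2016.
\bibitem{MY} N. Madras and G. Y\i ld\i r\i m, Longest monotone subsequences and rare regions of pattern-avoiding permutations, arXiv:1608.06326.
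\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004).
\bibitem{mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.
\bibitem{MinerPak} S. Miner and I. Pak, The shape of random pattern-avoiding permutations, \emph{Adv. Appl. Math.} 55 (2014).
\bibitem{PRW} S. Pfannerer, M. Rubey and B. Westbury, Promotion on oscillating and alternating tableaux and rotation of matchings and permutations, arXiv:1804.06736.
\bibitem{PR} O. Postnova and N. Reshetikhin, On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras, arXiv:1812.11236.
\bibitem{regev} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. Math.} 41 (1981).
\bibitem{stem} J. Stembridge, Rational tableaux and the tensor algebra of $\mathfrak{gl}_n$, \emph{J. Combin. Theory Ser. A} 46 (1987).
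\bibitem{TZ} T. Tate and S. Zelditch, Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers, arXiv:math/0305251.
\end{thebibliography}

\end{document}
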